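\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\L{\mathcal L}\def\1{\mathbf 1}\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Heat Kernels under Non-Local Perturbation\\ up to the Critical Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\L$ be a non-local operator in non-divergence form on $\R^d$ whose
jump kernel is measurable and comparable to $|z|^{-d}\phi(|z|)^{-1}$. We prove
that every strong Markov process solving the martingale problem for $\L$ has
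an essentially unique invariant measure. Its heat kernel with respect to this
measure satisfies matching upper and lower bounds for all times. We then
consider perturbations of $\Delta^{\alpha/2}$ of relative size $\omega(|z|)$.
All of them are well-posed and have Lebesgue densities if and only if
$\int_0^1\omega(r)^2\,dr/r<\infty$. All uniformly elliptic ones preserve the stable
heat kernel estimates if and only if $\int_0^1\omega(r)\,dr/r<\infty$.
As an application, we obtain sharp density estimates for
$dX_t=dY_t+c(X_{t-})dZ_t$, with $Y$ and $Z$ stable. They hold in small time for
every bounded measurable $c$, and for all times if $|c|$ is also bounded below.
\end{abstract}

\section{Introduction}

Let $d\ge1$ and write $\delta_zf(x)=f(x+z)+f(x-z)-2f(x)$. We study the operator
\[
\L f(x)=\frac12\int_{\R^d}\delta_zf(x)\,j(x,z)\,dz,\qquad f\in C_b^2(\R^d).
\]
Here $j$ is a \emph{kernel}: a Borel function, even in $z$, with
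$0\le j(x,z)\le j^*(z)<\infty$ and $\int(1\wedge|z|^2)j^*(z)dz<\infty$.
A \emph{Markov solution} for $j$ is a strong Markov process $(X,\P_x,x\in\R^d)$ on
$\mathbb D([0,\infty),\R^d)$ such that each $\P_x$ solves the martingale problem
for $(\L,C_c^\infty(\R^d))$ with initial value $x$. Its transition function is
$P_t(x,dy)$. For functions and for measures, $f\asymp g$ means
$C^{-1}g\le f\le Cg$.

For $0<\alpha<2$, let $j_\alpha(z)=\mathcal A(d,-\alpha)|z|^{-d-\alpha}$ be the
kernel of $\Delta^{\alpha/2}$. Let $p_a(t,x,y)$ be the heat kernel of
$\Delta^{\alpha/2}+a\Delta^{\beta/2}$, where $0<\beta<\alpha$ and $a\ge0$. It is known
\cite{CK,CW} that
\begin{equation}\label{e:pa}
p_a(t,x,y)\asymp t^{-d/\alpha}\wedge(at)^{-d/\beta}\wedge
\Big(\frac t{|x-y|^{d+\alpha}}+\frac{at}{|x-y|^{d+\beta}}\Big).
\end{equation}
Chen and Wang \cite{CW} treated $j^b=j_\alpha+b(x,z)j_\beta$ with $b$ bounded and
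measurable. When $j^b\ge0$, they obtained a unique Markov solution with a
continuous density $q^b$. When $j^b\ge\eps j_\alpha$, they showed that
\begin{equation}\label{e:CW}
C^{-1}p_m(t,x,y)\le q^b(t,x,y)\le Cp_M(t,x,y),\qquad 0<t\le1,
\end{equation}
where $m$ and $M$ are the essential infimum and supremum of $b^+$ over
$\{|z|>\lambda\}$. They also proved $q^b\asymp p_0$ for $t\le1$ if $j^b\asymp j_\alpha$.
Their bounds for large $t$ carry factors $e^{\pm Ct}$.

This leaves three questions. What is the sharp estimate for large time? How close
to $\alpha$ can the order of the perturbation be? What replaces \eqref{e:CW} when
its two sides are not comparable? We address them in turn.

Let $\phi$ be a continuous increasing bijection of $[0,\infty)$ with $\phi(1)=1$ and
\begin{equation}\label{e:phi}
c_\phi^{-1}(R/r)^{\alpha_1}\le\phi(R)/\phi(r)\le c_\phi(R/r)^{\alpha_2},\qquad 0<r\le R,
\end{equation}
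where $0<\alpha_1\le\alpha_2<2$. Put
\[
\psi(r)=r^d\phi(r),\qquad r_t=\phi^{-1}(t),\qquad
p(t,x,y)=p(t,x-y)=\frac t{\psi(|x-y|\vee r_t)}.
\]
Then $p\asymp p_0$ for $\phi(r)=r^\alpha$, and $p\asymp p_1$ for
$\phi(r)=r^\alpha\wedge r^\beta$. The only assumption in our main theorem is
\begin{equation}\label{e:J}
\Lambda^{-1}\le\kappa(x,z):=j(x,z)\psi(|z|)\le\Lambda\qquad\text{for }x\in\R^d,\ z\ne0.
\end{equation}

\begin{thm}\label{T1}
Suppose \eqref{e:J} holds, and let $X$ be any Markov solution for $j$. Up to a
constant factor, there is exactly one non-zero Radon measure $\mu$ with
$\mu P_t=\mu$ for all $t>0$. It is doubling. We have $P_t(x,dy)=h(t,x,y)\mu(dy)$
with $h$ jointly continuous, and
\begin{equation}\label{e:main}
h(t,x,y)\asymp\frac{r_t^d}{\mu(B(y,r_t))}\,p(t,x,y)
\qquad\text{on }(0,\infty)\times\R^d\times\R^d.
\end{equation}
The constants depend only on $d,\alpha_1,\alpha_2,c_\phi$ and $\Lambda$.
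\end{thm}

Theorem \ref{T1} gives the sharp estimate of $q^b$ for all $t>0$ whenever
$j^b\asymp j_\alpha$ or $j^b\asymp j_\alpha+j_\beta$. It also covers the critical
case $\beta=\alpha$, $\inf b>-1$. Theorems \ref{T3} and \ref{T4} below show that
$\mu$ cannot in general be replaced by Lebesgue measure. The next result says when
it can.

A \emph{modulus} is a non-decreasing function $\omega:(0,1]\to[0,\infty)$. It is
\emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$, and \emph{square-Dini} if $\omega^2$
is Dini. For a Borel function $a:\R^d\to[\Lambda^{-1},\Lambda]$, set
$D_a(x,y,z)=|\kappa(x,z)/a(x)-\kappa(y,z)/a(y)|$.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, let $\omega$ be a Dini modulus.
\begin{itemize}
\item[\rm(i)] Suppose that, for some $a$, $D_a(x,y,z)\le\omega(|x-y|+|z|)$ whenever
$|x-y|+|z|\le1$. Then $P_t(x,dy)\asymp p(t,x,y)dy$ for $0<t\le1$.
\item[\rm(ii)] Suppose in addition that, for some possibly different $a$,
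$D_a(x,y,z)\le\omega(1/|z|)$ for all $x,y$ and $|z|\ge1$. Then
$P_t(x,dy)\asymp p(t,x,y)dy$ for all $t>0$.
\end{itemize}
The constants depend only on $d,\alpha_1,\alpha_2,c_\phi,\Lambda$ and $\omega$.
\end{thm}

For example, if $j^b\asymp j_\alpha$ and $b$ vanishes for large $|z|$, then
$q^b\asymp p_0$ for all $t>0$.

We now drop \eqref{e:J}. Call a kernel $j$ an \emph{$\omega$-perturbation} if
\[
|j(x,z)-j_\alpha(z)|\le\omega(|z|)j_\alpha(z)\qquad\text{for }x\in\R^d,\ 0<|z|\le1.
\]
Every $j^b\ge0$ is one, with $\omega(r)=Cr^{\alpha-\beta}$.

\begin{thm}\label{T3}
Let $\omega$ be a modulus.
\begin{itemize}
\item[\rm(i)] If $\omega$ is square-Dini, then the martingale problem is well-posed
for every $\omega$-perturbation. The solutions form a Markov solution, and every
$P_t(x,\cdot)$, $t>0$, is absolutely continuous.
\item[\rm(ii)] If $\omega$ is not square-Dini, there is an $\omega$-perturbation $j$,
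continuous in $x$ and with $|j-j_\alpha|\le j_\alpha/2$, such that Markov solutions
exist and all their transition probabilities $P_t(x,\cdot)$ are singular. There is
also an $\omega$-perturbation, equal to $j_\alpha$ for a.e.\ $x$, for which uniqueness
fails from every initial point.
\end{itemize}
\end{thm}

For general tails, the estimate has to record where the large jumps are possible.
Given $\rho>0$, put $K(x,y)=j(x,y-x)\1_{\{|x-y|>\rho/4\}}$ and
$g^{(0)}(t,x,y)=p_0(t,x,y)\1_{\{|x-y|\le\rho\}}$. Define
\[
g^{(n)}(t,x,y)=\int_0^t\!\!\iint g^{(0)}(s,x,u)K(u,v)g^{(n-1)}(t-s,v,y)\,du\,dv\,ds,
\qquad\Phi_\theta=\sum_{n\ge0}\theta^ng^{(n)}.
\]
The parameter $\theta$ plays the role of the constant in the exponent of a
Gaussian bound.

\begin{thm}\label{T4}
Let $\omega$ be a modulus.
\begin{itemize}
\item[\rm(i)] If $\omega$ is Dini, then for every $\omega$-perturbation $j$ there are
$\rho>0$ and $C\ge1$ such that
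\[
C^{-1}\Phi_{1/C}(t,x,y)\,dy\le P_t(x,dy)\le C\,\Phi_C(t,x,y)\,dy,\qquad 0<t\le1.
\]
If also $j\asymp j_\alpha$, then $P_t(x,dy)\asymp p_0(t,x,y)dy$ for $0<t\le1$.
\item[\rm(ii)] If $\omega$ is not Dini, there is a well-posed $\omega$-perturbation with
$|j-j_\alpha|\le j_\alpha/2$ for which $P_t(x,dy)\asymp p_0(t,x,y)dy$ fails on every
time interval $(0,T]$. There is also a kernel, with $j=j_\alpha$ for $|z|\le1$ and
$|j-j_\alpha|\le(\omega(1/|z|)\wedge\frac12)j_\alpha$ for $|z|>1$, for which this
estimate fails on $(0,\infty)$.
\end{itemize}
\end{thm}

The motivating example of \cite{CW} is the equation $dX_t=dY_t+c(X_{t-})dZ_t$, where
$Y$ and $Z$ are independent rotationally symmetric stable processes of indices
$\alpha$ and $\beta$. Its generator is $\Delta^{\alpha/2}+b(x)\Delta^{\beta/2}$ with
$b=|c|^\beta$. For this operator, $m$ and $M$ in \eqref{e:CW} can both be replaced by
one local average of $b$.

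\begin{cor}\label{C5}
Let $0<\beta<\alpha<2$, and let $b=b(x)$ be Borel with $0\le b\le A$.
\begin{itemize}
\item[\rm(i)] Put $\bar b(t,x)=\frac1t\int_0^t\int p_0(s,x,u)b(u)\,du\,ds$. Then
$q^b(t,x,y)\asymp p_{\bar b(t,x)}(t,x,y)$ for $0<t\le1$.
\item[\rm(ii)] If $b\ge1/A$, then $q^b(t,x,y)\asymp p_1(t,x,y)$ for all $t>0$.
\end{itemize}
The constants depend only on $d,\alpha,\beta$ and $A$.
\end{cor}

\begin{remark}
(i) Estimate \eqref{e:main} is the non-local counterpart of Escauriaza's bounds
\cite{Es} for second order operators in non-divergence form. The idea of normalizing
by a global adjoint solution comes from there. For symmetric Dirichlet forms,
$\mu$ is Lebesgue measure and the estimate is due to Chen and Kumagai \cite{CK}.

(ii) Small-time bounds for coefficients that are H\"older continuous in $x$ were
proved by Chen and Zhang \cite{CZ1}. In \cite{CZ2} they allow a modulus of continuity
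$\ell^2$, where $\ell$ is a slowly varying Dini function. The hypothesis of Theorem
\ref{T2}(i) is weaker than these and also covers merely measurable lower order terms.
On the other hand, \cite{CZ2} allows time dependence, non-even kernels and light
tails, and it gives uniqueness and derivative estimates. For well-posedness under
continuity assumptions in $x$, see also \cite{BT,KKS}.

(iii) Square-Dini thresholds are familiar for elliptic measure \cite{FKP}.
Dong, Jung and Kim \cite{DJK}, adapting a counterexample of C.~Liu, showed that
square-Dini continuity \emph{in $x$} is the sharp condition for the $L^p$ theory of
non-local operators. Our bound \eqref{e:M} rests on a similar use of the
Cauchy--Schwarz inequality. Jiang and Xu \cite{JX} showed that integral
Aleksandrov--Bakelman--Pucci estimates can fail for uniformly elliptic non-local
operators. Theorem \ref{T3}(ii) is closely related and locates the threshold for
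singularity. It holds for every $d\ge1$, whereas non-uniqueness for uniformly
elliptic diffusions \cite{Na} needs $d\ge3$.

(iv) We use L\'evy systems and oscillation decay as in Bass and Levin \cite{BL}, and we
separate the large jumps as in \cite{BGK}. The mollification in Section \ref{S6}
goes back to Stroock and Varadhan \cite{SV}. The singularity test there is modelled on
the classical one for Riesz products \cite{Zy}.

(v) Markov solutions exist when $j$ is continuous in $x$ (Proposition \ref{P:Ku}) and
in the setting of Theorem \ref{T3}(i). We do not prove existence for every Borel
kernel satisfying \eqref{e:J}. Theorem \ref{T4}(i) is a small-time estimate by a
series, not by a closed formula. Signed kernels, which \cite{CW} also treats, are not
considered here.
\end{remark}

Section \ref{S2} collects basic tools. Sections \ref{S3} and \ref{S4} prove Theorem
\ref{T1}. Theorem \ref{T2} is proved in Section \ref{S5}, Theorem \ref{T3} in Section
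\ref{S6}, and Theorem \ref{T4} and Corollary \ref{C5} in Section \ref{S7}. The
positive constants $c$, $C$ and $\gamma$ may change from line to line.

\section{Preliminaries}\label{S2}

Summing over dyadic annuli and using \eqref{e:phi}, we get
\begin{equation}\label{e:int}
\int_{|z|>r}\frac{dz}{\psi(|z|)}\asymp\frac1{\phi(r)},\qquad
\int_{|z|\le r}\frac{|z|^2\,dz}{\psi(|z|)}\le\frac{Cr^2}{\phi(r)}.
\end{equation}
In particular $\int p(t,x)dx\asymp1$. Also $p(t,x+z)\asymp p(t,x)$ for $|z|\le r_t$.
Since $|z|\vee|x-z|\ge|x|/2$, we have $p(t,\cdot)*p(t,\cdot)\le Cp(t,\cdot)$.

\begin{lem}\label{L:D}
Suppose $f\in C^2(\R^d)$ and $|f|+r_t^2|D^2f|\le p(t,\cdot)$. Then for $0<\rho\le r_t$,
\[
\int_{|z|\le\rho}\frac{|\delta_zf(x)|}{\psi(|z|)}dz
\le C\Big(\frac\rho{r_t}\Big)^{2-\alpha_2}\frac{p(t,x)}t,\qquad
\int_{\R^d}\frac{|\delta_zf(x)|}{\psi(|z|)}dz\le C\,\frac{p(t,x)}t.
\]
\end{lem}

\begin{proof}
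For $|z|\le r_t$, Taylor's formula gives $|\delta_zf(x)|\le C|z|^2r_t^{-2}p(t,x)$, and we
apply \eqref{e:int} and \eqref{e:phi}. For $|z|>r_t$, use $1/\psi(|z|)=p(t,z)/t$ and the
convolution inequality above.
\end{proof}

By approximation, a solution of the martingale problem solves it for all
$f\in C_b^2(\R^d)$. By \cite[Theorem II.2.42]{JS}, its jump measure has compensator
$j(X_s,z)dz\,ds$. So for stopping times $T$ and for $F\ge0$ with $F(s,x,x)=0$,
\begin{equation}\label{e:LS}
\E\sum_{s\le T}F(s,X_{s-},X_s)=\E\int_0^T\!\!\int F(s,X_s,X_s+z)j(X_s,z)\,dz\,ds.
\end{equation}
Let $\tau_{x,r}$ be the exit time from $B(x,r)$. Let $T_\rho$ be the time of the first
jump of size greater than $\rho$.

\begin{lem}\label{L:E}
Let $X$ be a Markov solution.
\begin{itemize}
\item[\rm(i)] If $j(x,z)\le\Lambda/\psi(|z|)$, then $\P_x(\tau_{x,r}\le t)\le Ct/\phi(r)$.
Moreover, $P_t(x,A)\le C_Ae^{Ct}p(1,x)$ for every bounded Borel set $A$.
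\item[\rm(ii)] $\P_x(T_\rho>t)\le\big(t\inf_y\int_{|z|>\rho}j(y,z)dz\big)^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $0\le f\le1$ with $f(x)=0$, $f=1$ off $B(x,r)$ and $|D^2f|\le Cr^{-2}$. Then
$|\L f|\le C/\phi(r)$ by \eqref{e:int}, and optional stopping gives the first bound.
Next let $f$ be a mollification of $p(1,\cdot)$. Then $f\asymp p(1,\cdot)$, and $\L f\le Cf$
by Lemma \ref{L:D}. Gronwall's inequality gives $P_tf\le e^{Ct}f$.

(ii) By \eqref{e:LS},
$1\ge\P_x(T_\rho\le t)\ge\E_x[T_\rho\wedge t]\,\inf_y\int_{|z|>\rho}j(y,z)dz$.
\end{proof}

We quote special cases of two theorems of K\"uhn \cite{Ku}.

\begin{prp}\label{P:Ku}
{\rm(i)} If $j(\cdot,z)$ is continuous for every $z$, then a Markov solution exists.

{\rm(ii)} Let $j$ and $j_n$, $n\ge1$, be kernels with a common majorant $j^*$, and let
$1\le\ell<\infty$. Suppose $\L_nf\to\L f$ in $L^\ell(\R^d)$ for all $f\in C_c^\infty(\R^d)$.
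Suppose the martingale problems for $j_n$ have solutions with a common initial law, and
that $\sup_n\E_n\int_0^Tf(X_s)ds\le C_T\|f\|_\ell$ for all $T>0$ and bounded $f\ge0$. Then the
martingale problem for $j$ has a solution with that initial law.
\end{prp}

\section{Transition function}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume \eqref{e:J} and fix a Markov solution. Define
\[
m_t(A)=\int P_t(x,A)\,dx,\qquad\nu_t=\frac1t\int_0^tm_s\,ds.
\]
These are Radon measures by Lemma \ref{L:E}(i). We first compare $P_t(x,\cdot)$ with
$\nu_t$. For a non-empty bounded Borel set $A$, write
\[
u(s,x)=P_s(x,A),\qquad I(t)=t\nu_t(A)=\int_0^t\!\!\int u(s,w)\,dw\,ds,\qquad
d_A(x)=\operatorname{dist}(x,A).
\]

\begin{lem}\label{L:up}
For $0<s\le t$ and $x\in\R^d$, we have $u(s,x)\le CI(t)/\psi(d_A(x)\vee r_s)$.
\end{lem}

\begin{proof}
Let $S$ be a stopping time, $s\le t$ and $\rho>0$. By \eqref{e:LS} and \eqref{e:J},
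\begin{equation}\label{e:big}
\E_x\big[u(s-S,X_S);\,S\le s,\ |X_S-X_{S-}|>\rho\big]
\le\E_x\sum_{v\le s}u(s-v,X_v)\1_{\{|X_v-X_{v-}|>\rho\}}\le\frac{\Lambda I(t)}{\psi(\rho)}.
\end{equation}
Fix $N>0$ and set
\[
\varrho(s,x)=(d_A(x)\vee r_s)\wedge N,\qquad
H=\sup_{0<s\le t,\ x\in\R^d}u(s,x)\psi(\varrho(s,x))\le\psi(N).
\]
Fix $(s,x)$ and write $\varrho=\varrho(s,x)$. The constant $\eta\in(0,1)$ is chosen in Case 1.

\emph{Case 1: $s\le\eta\phi(\varrho)$.} Then $r_s<\varrho$, so $\varrho\le d_A(x)$. With
$\tau=\tau_{x,\varrho/4}$, the strong Markov property gives
$u(s,x)=\E_x[u(s-\tau,X_\tau);\tau\le s]$. If $|X_\tau-X_{\tau-}|\le\varrho/4$, then
$d_A(X_\tau)\ge\varrho/2$, and hence $u(s-\tau,X_\tau)\le H/\psi(\varrho/2)$. Lemma
\ref{L:E}(i) and \eqref{e:big} give
\[
u(s,x)\psi(\varrho)\le C\eta H+CI(t).
\]
Fix $\eta$ so that $C\eta\le1/2$.

\emph{Case 2: $s>\eta\phi(\varrho)$.} Now $r_{s/2}\wedge N\ge c\varrho$, so
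$u(s/2,\cdot)\le CH/\psi(\varrho)$ everywhere. Let $\eps\in(0,1)$. By Lemma \ref{L:E}(ii),
$\P_x(T_{\eps\varrho}>s/2)\le C\phi(\eps\varrho)/s\le C\eps^{\alpha_1}$. Apply the strong
Markov property at $T_{\eps\varrho}\wedge(s/2)$ and use \eqref{e:big}:
\[
u(s,x)\psi(\varrho)\le C\eps^{\alpha_1}H+C_\eps I(t).
\]
Fix $\eps$ so that $C\eps^{\alpha_1}\le1/2$.

Together the two cases give $H\le H/2+CI(t)$, with $C$ independent of $N$.
Let $N\to\infty$.
\end{proof}

\begin{prp}\label{P:nu}
For all $t>0$ and $x,y\in\R^d$,
\begin{equation}\label{e:nu}
P_t(x,dw)\asymp p(t,x,w)\nu_t(dw),\qquad m_t\asymp\nu_t\asymp\nu_{2t},\qquad
\nu_t(B(y,r_t))\asymp r_t^d.
\end{equation}
\end{prp}

\begin{proof}
Partitioning $\R^d$ into sets of diameter at most $r_t$, we obtain the upper bound for
$P_t$ from Lemma \ref{L:up}. Integration in $x$ gives $m_t\le C\nu_t$, that is,
$I'(t)\le CI(t)/t$ for a.e.\ $t$. Hence $I(t)\le I(2t)\le CI(t)$, and $\nu_{2t}\asymp\nu_t$.

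For the lower bound, let $r=r_t$ and $A\subset B(y,r)$. By Lemmas \ref{L:E}(i) and
\ref{L:up} and by \eqref{e:int}, there is a constant $M\ge2$ such that, for all $x$ and
all $v\le t$,
\begin{equation}\label{e:half}
\P_x(\tau_{x,Mr}\le t)\le\frac12,\qquad
\int_0^v\!\!\int_{|w-y|\ge Mr}u(s,w)\,dw\,ds\le\frac{CvI(v)}{\phi(Mr)}\le\frac12I(v).
\end{equation}
Let $\tau=\tau_{x,Mr}$. By the strong Markov property, \eqref{e:LS} and the first bound in
\eqref{e:half},
\begin{equation}\label{e:low}
u(v,x)\ge\E_x\big[u(v-\tau,X_\tau);\,\tau\le v,\ |X_\tau-x|>2Mr\big]
\ge c\int_0^v\!\!\int_{|w-x|>2Mr}\frac{u(s,w)}{\psi(|w-x|)}\,dw\,ds.
\end{equation}
If $|x-y|\ge3Mr$, restrict the integral to $w\in B(y,Mr)$. The second bound in
\eqref{e:half} then gives
\begin{equation}\label{e:far}
u(v,x)\ge cI(v)/\psi(|x-y|),\qquad v\le t.
\end{equation}
If $|x-y|<3Mr$, take $v=t$ in \eqref{e:low} and restrict to $s\in[t/2,t]$ and
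$5Mr<|w-y|<6Mr$. There \eqref{e:far} gives
$u(s,w)\ge cI(t/2)/\psi(r)\ge cI(t)/\psi(r)$. So
$u(t,x)\ge c\,t\,r^dI(t)/\psi(r)^2=cI(t)/\psi(r)$. In both cases
$P_t(x,A)\ge cp(t,x,y)\nu_t(A)$. This proves the lower bound for $P_t$, and integration in
$x$ gives $m_t\ge c\nu_t$.

Finally, $1\ge P_t(y,B(y,r))\ge cr^{-d}\nu_t(B(y,r))$. For a small constant $\eps$, Lemma
\ref{L:E}(i) gives
$\frac12\le P_{\eps t}(y,B(y,r))\le Cr_{\eps t}^{-d}\nu_{\eps t}(B(y,r))\le Cr^{-d}\nu_t(B(y,r))$.
\end{proof}

\section{Invariant measure and heat kernel}\label{S4}

For a measure $\sigma$, put $G_\sigma(y,r)=\int\psi(|x-y|\vee r)^{-1}\sigma(dx)$.
This is non-increasing in $r$, and $G_\sigma(y',r)\asymp G_\sigma(y,r)$ for $|y-y'|\le r$.
By \eqref{e:nu},
\begin{equation}\label{e:sP}
\sigma P_t(dy)\asymp tG_\sigma(y,r_t)\,\nu_t(dy).
\end{equation}

\begin{lem}\label{L:G}
Let $0<T\le\infty$. Let $\sigma$ be a Radon measure with $\sigma P_t\asymp\sigma$ uniformly
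in $t\le T$. Then for $y\in\R^d$ and $0<r\le R$ with $\phi(R)\le T$,
\[
G_\sigma(y,r)\asymp\sigma(B(y,r))/\psi(r),\qquad G_\sigma(y,R)\le C(r/R)^\gamma G_\sigma(y,r).
\]
\end{lem}

\begin{proof}
For the first claim, take $t=\phi(r)$, integrate \eqref{e:sP} over $B(y,r)$, and use
\eqref{e:nu}. Since $\psi(2r)\ge2\psi(r)$, it follows that
\[
G_\sigma(y,r)-G_\sigma(y,2r)\ge\frac{\sigma(B(y,r))}{2\psi(r)}\ge c\,G_\sigma(y,r).
\]
Iteration gives the second claim.
\end{proof}

\begin{prp}\label{P:mu}
There is a non-zero invariant Radon measure $\mu$, unique up to a constant factor. It is
doubling, and
\begin{equation}\label{e:munu}
\mu(dy)\asymp tG_\mu(y,r_t)\,\nu_t(dy),\qquad tG_\mu(y,r_t)\asymp r_t^{-d}\mu(B(y,r_t))
\qquad\text{for all }t>0.
\end{equation}
\end{prp}

\begin{proof}
\emph{Existence.} Let $B=B(0,1)$ and $\sigma_T=\nu_T/\nu_T(B)$ for $T\ge1$. For $t\le T$,
\eqref{e:nu} gives $\nu_TP_t\asymp m_{T+t}\asymp\nu_T$. So Lemma \ref{L:G} applies to
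$\sigma_T$, with constants independent of $T$. In particular $G_{\sigma_T}(0,1)\asymp1$. By
\eqref{e:sP}, the densities $d\sigma_T/d\nu_1$ are bounded on each ball, uniformly in $T$.
Along some sequence $T_n\to\infty$, they converge weakly-$*$ on each ball to the density of a
Radon measure $\mu$ with $\mu(B)=1$. For $1\le R\le r_T$,
\[
\int_{|x|>R}p(1,x)\,\sigma_T(dx)\le G_{\sigma_T}(0,R)\le CR^{-\gamma}.
\]
Hence $\sigma_{T_n}(f)\to\mu(f)$ for every Borel $f$ with $|f|\le Cp(1,\cdot)$. For bounded $A$,
this applies to $\1_A$ and, by Lemma \ref{L:E}(i), to $P_t(\cdot,A)$. For $T\ge t$,
\[
|\sigma_TP_t(A)-\sigma_T(A)|
=\frac{\big|\int_T^{T+t}m_s(A)\,ds-t\nu_t(A)\big|}{T\nu_T(B)}
\le\frac{Ct}T\sigma_T(A)+\frac{t\nu_t(A)}{T\nu_T(B)}.
\]
The function $I(T)=T\nu_T(B)$ satisfies $I'(T)=m_T(B)\ge cI(T)/T$, so it tends to infinity.
Therefore $\mu P_t=\mu$.

\emph{Estimates.} For any non-zero invariant Radon measure $\mu$, \eqref{e:munu} follows from
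\eqref{e:sP} and Lemma \ref{L:G} with $T=\infty$. Also
$\mu(B(y,2r))\le\psi(2r)G_\mu(y,r)\le C\mu(B(y,r))$.

\emph{Uniqueness.} Let $\mu'$ be another such measure. By \eqref{e:munu} and doubling,
$\mu'=f\mu$ with $f\asymp\mu'(B(0,r))/\mu(B(0,r))$ a.e.\ on $B(0,r)$, uniformly in $r$. So
$\operatorname{ess\,sup}f\le C\operatorname{ess\,inf}f$, and in particular
$\operatorname{ess\,inf}f>0$. The measure $\mu'-(\operatorname{ess\,inf}f)\mu$ is non-negative
and invariant, and its density has essential infimum zero. By what we have just shown, it
must vanish.
\end{proof}

For $f\in L^\infty(\mu)$, let $\widehat P_tf$ be the density of $(f\mu)P_t$ with respect to
$\mu$. This defines a positive semigroup on $L^\infty(\mu)$ with $\widehat P_t1=1$.

\begin{lem}\label{L:osc}
Let $Q_t$ be $P_t$ or $\widehat P_t$. In the second case, understand bounds and oscillations
$\mu$-a.e. There is $\gamma'>0$ such that
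$\osc_{B(y,\rho)}Q_tf\le C(\rho/r_t)^{\gamma'}\|f\|_\infty$ for all $y$, $\rho$ and $t$.
\end{lem}

\begin{proof}
For each ball $B(y,r)$ there is a probability measure $\sigma$ such that, on $B(y,r)$,
\begin{equation}\label{e:Q}
Q_{\phi(r)}f\ge c_0\,\sigma(f)\quad(f\ge0),\qquad
Q_{\phi(r)}\1_{B(y,R)^c}\le C(r/R)^\gamma\quad(R\ge2r).
\end{equation}
For $P_t$ this follows from \eqref{e:nu} and Lemma \ref{L:E}(i). For $\widehat P_t$ and $f\ge0$,
\eqref{e:sP} gives $\widehat P_{\phi(r)}f\asymp G_{f\mu}(y,r)/G_\mu(y,r)$ on $B(y,r)$, and we apply
Lemma \ref{L:G}.

Let $0\le f\le1$ and $M\ge2$. Put $\rho_k=M^{-k}\rho_0$, $B_k=B(y,\rho_k)$ and
$t_k=\sum_{i=1}^k\phi(\rho_i)$. We show by induction that
$\osc_{B_k}Q_sf\le M^{-k\gamma'}$ for $s\ge t_k$. This is clear for $k=0$. Assume it up to $k$.
Let $s\ge t_{k+1}$, $v=\phi(\rho_{k+1})$ and
\[
F=M^{k\gamma'}\big(Q_{s-v}f-\inf\nolimits_{B_k}Q_{s-v}f\big).
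\]
Then $0\le F\le1$ on $B_k$, and
$|F|\1_{B_k^c}\le\sum_{i=1}^{k+1}M^{i\gamma'}\1_{B_{k+1-i}^c}$. Apply the first part of
\eqref{e:Q} to $F\1_{B_k}$ and $1-F\1_{B_k}$, and the second part to $F\1_{B_k^c}$. For
$\gamma'\le\gamma/2$ we get
\[
\osc_{B_{k+1}}Q_vF\le1-c_0+CM^{-\gamma/2}.
\]
Choose $M$ so that this is at most $1-c_0/2$, and then $\gamma'$ so that
$1-c_0/2\le M^{-\gamma'}$. This closes the induction. Since $t_k\le C\phi(\rho_0)$, the lemma
follows on taking $\rho_0=cr_t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By \eqref{e:nu} and \eqref{e:munu}, $P_t(x,\cdot)$ has a $\mu$-density $h(t,x,\cdot)$ satisfying
\eqref{e:main} a.e. Since $tG_\mu(y,r_t)\ge c\,p(t,x,y)\mu(B(x,r_t))$, we have
$h(t,x,\cdot)\le C/\mu(B(x,r_t))$. Now $h(t,x,\cdot)=\widehat P_{t/2}h(t/2,x,\cdot)$, and $\mu$ has full
support. By Lemma \ref{L:osc}, $h(t,x,\cdot)$ has a H\"older continuous version, with constants
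locally uniform in $(t,x)$.

For $f\in C_c(\R^d)$, the function $P_tf(x)$ is jointly continuous in $(t,x)$. This follows from
Lemma \ref{L:osc} and from $\|P_sf-f\|_\infty\to0$, a consequence of Lemma \ref{L:E}(i). Let $f\ge0$
concentrate at $y$ with $\mu(f)=1$. Then $P_tf(x)\to h(t,x,y)$ locally uniformly in $(t,x)$. Hence
$h$ is jointly continuous. By doubling, \eqref{e:main} then holds everywhere.
\end{proof}

\begin{remark}
Evenness of $j$ was used only to bound $\L f$ for the two test functions in Lemma \ref{L:E}(i).
So Theorem \ref{T1} also holds, without evenness, for
\[
\L f(x)=v(x)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-\nabla f(x)\cdot z\1_{\{|z|\le1\}}\big)j(x,z)\,dz,
\]
provided that
$|v(x)+\int z(\1_{\{|z|\le r\}}-\1_{\{|z|\le1\}})j(x,z)dz|\le\Lambda r/\phi(r)$ for all $x$ and $r>0$.
\end{remark}

\section{Comparison with Lebesgue measure}\label{S5}

We use the following known estimate. A L\'evy process whose even L\'evy density is comparable to
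$1/\psi(|z|)$ has smooth densities $\bar p_t$ with
\begin{equation}\label{e:levy}
\bar p_t\asymp p(t,\cdot),\qquad|D^2\bar p_t|\le Cr_t^{-2}p(t,\cdot),\qquad t>0.
\end{equation}
For $t=1$ this is \cite[Theorem 2.2]{CZ2}. The general case follows by scaling, since
$r\mapsto\phi(r_tr)/t$ satisfies \eqref{e:phi} with the same constants.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
If $|f|+|D^2f|\le Cp(1,\cdot)$, then $f$ and $\L f$ are $\mu$-integrable by Lemmas \ref{L:D} and
\ref{L:G}. Integrating $P_1f-f=\int_0^1P_s\L f\,ds$ against $\mu$ gives
\begin{equation}\label{e:adj}
\int\L f\,d\mu=0.
\end{equation}
Fix $y$. Let $\bar\L$ and $\bar p_t$ be the generator and the density of the L\'evy process with
L\'evy density $j(y,z)/a(y)$. Put
\[
F(t)=\int\bar p_t(x-y)a(x)\,\mu(dx)\asymp r_t^{-d}\mu(B(y,r_t)).
\]
We have $\partial_t\bar p_t=\bar\L\bar p_t$, and Lemma \ref{L:D} justifies differentiation under
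the integral. By \eqref{e:adj},
\[
F'(t)=\int(a\bar\L-\L)\big[\bar p_t(\cdot-y)\big]\,d\mu .
\]
Therefore
\begin{equation}\label{e:F}
\frac{t|F'(t)|}{F(t)}\le C\iint D_a(x,y,z)\,\Pi_t(dx,dz),\qquad
\Pi_t(dx,dz):=\frac{t\,|\delta_z\bar p_t(x-y)|}{F(t)\,\psi(|z|)}\,\mu(dx)\,dz.
\end{equation}
By Lemma \ref{L:D}, $\Pi_t$ has mass at most $C$. We claim that for $k\ge0$,
\begin{equation}\label{e:Pi}
\Pi_t\big(|z|\le2^{-k}r_t\big)+\Pi_t\big(|x-y|+|z|>2^kr_t\big)\le C2^{-k\gamma}.
\end{equation}
The first term is bounded by Lemma \ref{L:D}. For the second, let $R\ge r_t$. Lemmas \ref{L:D} and
\ref{L:G} give
\[
\Pi_t(|x-y|>R)\le CG_\mu(y,R)/G_\mu(y,r_t)\le C(r_t/R)^\gamma.
\]
If $|x-y|\le R$ and $|z|>2R$, then $|x-y\pm z|\ge|x-y|$, so
$|\delta_z\bar p_t(x-y)|\le Cp(t,x,y)$. This region therefore has mass at most
$Ct/\phi(R)\le C(r_t/R)^{\alpha_1}$. This proves \eqref{e:Pi}.

Extend $\omega$ to $(1,\infty)$ by the constant $\omega(1)\vee\Lambda^2$. The hypotheses on $D_a$
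then hold for all $x,y,z$. In case (i), \eqref{e:F} and \eqref{e:Pi} yield
\[
\frac{|F'(t)|}{F(t)}\le\frac Ct\sum_{k\ge0}2^{-k\gamma}\omega(2^kr_t).
\]
Since $\phi(2r)\le C\phi(r)$ and $\omega$ is Dini,
\[
\int_0^1\omega(2^kr_t)\frac{dt}t\le C\sum_{i\ge0}\omega(2^{k-i})\le C(k+1).
\]
Thus $F(t)\asymp F(1)$ for $t\le1$, that is,
\begin{equation}\label{e:flat}
r^{-d}\mu(B(y,r))\asymp\mu(B(y,1))
\end{equation}
for all $y$ and all $r\le1$. It follows that $\mu(dy)\asymp\mu(B(y,1))\,dy$. Inserting this and
\eqref{e:flat} into \eqref{e:main} proves (i).

In case (ii), run the same argument with the second function $a$. It gives the same bound on
$|F'|/F$ with $\omega(2^k/r_t)$ in place of $\omega(2^kr_t)$, and this bound is integrable over
$[1,\infty)$. So \eqref{e:flat} holds for $r\ge1$ as well, and (ii) follows.
\end{proof}

\section{Martingale problem}\label{S6}

We need Stein's inequality \cite{St1}; see also \cite[Chapter V, \S6]{St2}. For $0<\alpha<2$ and
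$2\le\ell<\infty$,
\begin{equation}\label{e:Stein}
\Big\|\Big(\int|\delta_zf|^2|z|^{-d-2\alpha}dz\Big)^{1/2}\Big\|_\ell
\le C\big(\|f\|_\ell+\|\Delta^{\alpha/2}f\|_\ell\big).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T3}(i)]
Fix $\ell>2\vee(d/\alpha)$. The resolvent $U_\lambda$ of $\Delta^{\alpha/2}$ satisfies
\[
\|U_\lambda f\|_\infty\le C_\lambda\|f\|_\ell,\qquad\lambda\|U_\lambda f\|_\ell\le\|f\|_\ell,\qquad
\|\Delta^{\alpha/2}U_\lambda f\|_\ell\le2\|f\|_\ell.
\]
Let $k(z)=\omega(|z|)j_\alpha(z)$ for $|z|\le1$ and $k=j^*+j_\alpha$ for $|z|>1$. Put
$\mathcal Mf=\int|\delta_zf|\,k(z)dz$, so that $|(\L-\Delta^{\alpha/2})f|\le\mathcal Mf$. On
$\{|z|\le\rho\}$ use the Cauchy--Schwarz inequality and \eqref{e:Stein}. For $\lambda\ge1$ this gives
\begin{equation}\label{e:M}
\|\mathcal MU_\lambda f\|_\ell\le
\Big[C\Big(\int_0^\rho\frac{\omega(r)^2}r\,dr\Big)^{1/2}+\frac4\lambda\int_{|z|>\rho}k(z)\,dz\Big]\|f\|_\ell
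\le\frac12\|f\|_\ell,
\end{equation}
if we choose first $\rho$ small and then $\lambda$ large.

Take any solution of the martingale problem, with any initial law. Put
$\mathcal Rf=\E\int_0^\infty e^{-\lambda t}f(X_t)dt$. For $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{e:res}
\mathcal Rf=\E\,U_\lambda f(X_0)+\mathcal R\big((\L-\Delta^{\alpha/2})U_\lambda f\big).
\end{equation}
Let $\chi\ge0$ be a mollifier. Then $\mathcal R_\chi f:=\mathcal R(\chi*f)$ is a bounded functional on
$L^\ell$. Apply \eqref{e:res} to $\chi*f$, and note that
$\mathcal M(\chi*U_\lambda f)\le\chi*\mathcal MU_\lambda f$. By \eqref{e:M},
$\|\mathcal R_\chi\|\le C_\lambda+\frac12\|\mathcal R_\chi\|$. Letting $\chi$ shrink to a point, we obtain
\begin{equation}\label{e:Kr}
|\mathcal Rf|\le2C_\lambda\|f\|_\ell.
\end{equation}
For two solutions with the same initial law, \eqref{e:M}--\eqref{e:Kr} give
$\|\mathcal R-\mathcal R'\|\le\frac12\|\mathcal R-\mathcal R'\|<\infty$ for all large $\lambda$. So their
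one-dimensional distributions agree, and uniqueness follows from \cite[Theorem 4.4.2]{EK}.

For existence, mollify $j$ in $x$. The resulting kernels $j_n$ are $\omega$-perturbations with the same
$j^*$. They have solutions by Proposition \ref{P:Ku}(i), and these satisfy \eqref{e:Kr} uniformly in $n$.
For $f\in C_c^\infty(\R^d)$, dominated convergence gives
\[
\|\L_nf-\L f\|_\ell\le\int\|(j_n-j)(\cdot,z)\,\delta_zf\|_\ell\,dz\to0.
\]
Proposition \ref{P:Ku}(ii) yields a solution for $j$. By \cite[Theorems 4.4.2 and 4.4.6]{EK}, the
solutions form a strong Markov process.

Let $\mathcal N$ be a Lebesgue null set. By \eqref{e:Kr}, $P_s(w,\mathcal N)=0$ for a.e.\ $(s,w)$. The strong
Markov property at $T_\rho$ and \eqref{e:LS} then give $P_t(x,\mathcal N)\le\P_x(T_\rho>t)$. Since
$\omega(0+)=0$, Lemma \ref{L:E}(ii) shows that the right side tends to $0$ as $\rho\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(ii)]
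For $k\ge1$, let $\lambda_k=4^k$ and $a_k=\omega(4^{-k})\wedge(2\sqrt k)^{-1}$. Then $a_k$ decreases to $0$.
By Cauchy's condensation test, $A_N:=\sum_{k\le N}a_k^2\to\infty$. Set
\[
j(x,z)=j_\alpha(z)\Big(1+\sum_{k\ge1}a_k\cos(\lambda_kx_1)\1_{\{1\le\lambda_k|z|<2\}}\Big).
\]
This is an $\omega$-perturbation, continuous in $x$, with $|j-j_\alpha|\le j_\alpha/2$. Markov solutions
exist by Proposition \ref{P:Ku}(i). Fix one of them.

\emph{Step 1: a Fourier identity.} For $n\in\mathbb Z\setminus\{0\}$,
\[
\L e^{inx_1}=-|n|^\alpha e^{inx_1}\Big(1+\sum_ka_k\Theta(n/\lambda_k)\cos(\lambda_kx_1)\Big),\qquad
\Theta(s):=|s|^{-\alpha}\int_{1\le|z|<2}(1-\cos sz_1)j_\alpha(z)\,dz.
\]
The function $\Theta$ is positive and continuous off $0$. With $\gamma=\alpha\wedge(2-\alpha)$, it satisfies
$\Theta(s)\le C(|s|\wedge|s|^{-1})^\gamma$.

Let $X_0$ be uniform on $[0,2\pi)^d$, and let $\zeta$ be an independent exponential time of mean $1$. Let
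$\sigma$ be the law of the first coordinate of $X_\zeta$ modulo $2\pi$, and put
$\hat\sigma(n)=\int e^{in\xi}\sigma(d\xi)$. From $\E f(X_\zeta)-\E f(X_0)=\E\,\L f(X_\zeta)$ we get, for $n\ne0$,
\begin{equation}\label{e:rec}
(1+|n|^{-\alpha})\hat\sigma(n)=-\frac12\sum_ka_k\Theta(n/\lambda_k)\big(\hat\sigma(n+\lambda_k)+\hat\sigma(n-\lambda_k)\big).
\end{equation}
Put $\bar a_i=\sum_{k\le i}4^{-\gamma(i-k)}a_k$. Young's inequality gives $\sum_{i\le N}\bar a_i^2\le CA_N$. Since
$(a_k)$ is non-increasing, $\bar a_l\le C\bar a_i$ for $l\ge i$, and $\sum_k4^{-\gamma|k-l|}a_k\le C\bar a_l$. Hence
\begin{equation}\label{e:decay}
\sum_ka_k\Theta(n/\lambda_k)\le C\bar a_i\quad\text{and}\quad|\hat\sigma(n)|\le C\bar a_i
\qquad\text{for }|n|\ge\lambda_i/2.
\end{equation}

\emph{Step 2: $\sigma$ is singular.} Let $S_N(\xi)=A_N^{-1}\sum_{k\le N}a_ke^{i\lambda_k\xi}$. If $i<l$ and
$n=\lambda_l-\lambda_i$, then $n\ge\lambda_l/2$, and $|n\pm\lambda_k|\ge\lambda_i/2$ for every $k$. So
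\eqref{e:rec} and \eqref{e:decay} give $|\hat\sigma(\lambda_l-\lambda_i)|\le C\bar a_l\bar a_i$. Consequently
\[
\int|S_N|^2d\sigma\le A_N^{-1}+CA_N^{-2}\Big(\sum_{k\le N}a_k\bar a_k\Big)^2\le C.
\]
Now fix $m\in\mathbb Z$ and take $n=\lambda_l+m$ with $l$ large. All frequencies $n\pm\lambda_k$ in \eqref{e:rec}
have modulus at least $\lambda_l/2$, except for $n-\lambda_l=m$. Thus
\[
\hat\sigma(\lambda_l+m)=-\tfrac12a_l\big(\Theta(1)+o(1)\big)\hat\sigma(m)+O(\bar a_l^2)\qquad\text{as }l\to\infty.
\]
Since $\sum_{l\le N}a_l\bar a_l^2=o(A_N)$, we get
$\int S_Ne^{im\xi}d\sigma\to-\frac12\Theta(1)\hat\sigma(m)$. So $S_N$ converges weakly in $L^2(\sigma)$ to the
non-zero constant $-\Theta(1)/2$.

On the other hand, $\int_0^{2\pi}|S_N|^2d\xi=2\pi/A_N\to0$. If $\sigma$ had a non-zero absolutely continuous
part, there would be a Borel set $E$ with $\sigma(E)>0$ on which $\sigma\le C\,d\xi$. Then $\int_ES_N\,d\sigma\to0$,
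a contradiction.

\emph{Step 3: conclusion.} By Step 2, the law of $X_\zeta$ is carried by a Borel set $\mathcal N$ of Lebesgue
measure zero. By Theorem \ref{T1}, this law and every $P_t(x,\cdot)$ are equivalent to $\mu$. Hence
$P_t(x,\mathcal N)=1$ for all $t>0$ and all $x$.

Define $j'(x,\cdot)=j(x,\cdot)$ for $x\in\mathcal N$ and $j'(x,\cdot)=j_\alpha$ otherwise. The process $X$ spends
zero time outside $\mathcal N$, and the $\alpha$-stable process spends zero time in $\mathcal N$. So these two
different processes both solve the martingale problem for $j'$, from every initial point.
\end{proof}

\section{Heat kernel estimates for perturbations}\label{S7}

A Dini modulus is square-Dini, so all martingale problems in this section are well-posed by Theorem
\ref{T3}(i).

We recall Meyer's construction \cite{Me}; see also \cite[Section 5]{CW}. Let $j=j'+k$, where $j'$ and $k$ are
kernels and $\int k(x,z)dz\le M$. The process for $j$ is obtained from the process for $j'$ by adding jumps with
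intensity $k$. For transition kernels $U$ and $W$, write
\[
(U\star W)_t(x,dy)=\int_0^t\!\!\iint U_s(x,du)\,k(u,v-u)\,W_{t-s}(v,dy)\,dv\,ds,
\]
and put $U^{(0)}=U$ and $U^{(n)}=U\star U^{(n-1)}$. Let $\widetilde P$ be the transition function $P'$ for $j'$,
killed at the first added jump. Then $P=\widetilde P+\widetilde P\star P=\sum_n\widetilde P^{(n)}$ and
$e^{-Mt}P'_t\le\widetilde P_t\le P'_t$. Hence
\begin{equation}\label{e:Me}
e^{-Mt}\sum_{n\ge0}P'^{(n)}_t\le P_t\le\sum_{n\ge0}P'^{(n)}_t,\qquad P\le P'+P'\star P.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T4}(i)]
The last assertion is Theorem \ref{T2}(i) with $a=1$. For the first, fix $\rho_0\le1$ with
$\omega(\rho_0)\le1/2$. For $0<\eps<\rho_0$, consider the kernels
\[
j^0=j\1_{\{|z|\le\eps\}},\qquad j^1=j^0+\tfrac12j\1_{\{\eps<|z|\le\rho_0\}},\qquad
j^2=j^1+j_\alpha\1_{\{|z|>\rho_0\}},
\]
with transition functions $P^0$, $P^1$ and $P^2$. We have $\frac14j_\alpha\le j^2\le\frac32j_\alpha$, and
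$j^2/j_\alpha$ oscillates in $x$ by at most $2\omega(|z|)$. By Theorem \ref{T2}(i),
$P^2_t(x,dy)\asymp p_0(t,x,y)dy$ for $t\le1$, with constants independent of $\eps$.

\emph{Lower bound.} Since $j^2-j^1$ is bounded, the last inequality in \eqref{e:Me} gives
\[
P^1_t(x,dy)\ge\big(cp_0(t,x,y)-Ct\big)dy,\qquad t\le1,
\]
again uniformly in $\eps$. By \eqref{e:pa}, there are $\rho\le\rho_0/4$ and $t_0>0$, independent of $\eps$, such
that $P^1_t(x,dy)\ge cg^{(0)}(t,x,y)dy$ for $t\le t_0$. The Chapman--Kolmogorov equation extends this to $t\le1$.
Now fix $\eps=\rho/4$. Then $(j-j^1)(x,y-x)\ge K(x,y)/2$, and \eqref{e:Me} gives the lower bound.

\emph{Upper bound.} By \eqref{e:Me}, $P^0_t(x,dy)\le CP^2_t(x,dy)\le Cp_0(t,x,y)dy$. We claim that
\begin{equation}\label{e:P0}
P^0_t(x,dy)\le C\Phi_C(t,x,y)\,dy,\qquad t\le1.
\end{equation}
This is clear on $\{|x-y|\le\rho\}$. It remains to treat the annuli
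$\mathcal A_n=\{y:4n\eps\le|x-y|<4(n+1)\eps\}$, $n\ge1$.

For the $j^0$-process, let $S_0=0$, and let $S_n$ be the first exit time from $B(X_{S_{n-1}},\eps)$ after
$S_{n-1}$. Lemma \ref{L:E}(i) gives $\P_x(S_1\le s)\le Cs$, with $C$ now depending on $\eps$. By induction and the
strong Markov property, $\P_x(S_n\le t)\le(Ct)^n/n!$. The jumps have size at most $\eps$, so up to and including
time $S_n$ the process stays within distance $2n\eps$ of $x$. Since $p_0(s,w,y)\le C$ for $s\le1$ and
$|w-y|\ge2\eps$, the strong Markov property at $S_n$ gives
\[
P^0_t(x,dy)\le C\frac{(Ct)^n}{n!}\,dy\qquad\text{on }\mathcal A_n.
\]
Given $y\in\mathcal A_n$, take equally spaced points $x=x_0,\dots,x_n=y$, and put $B_i=B(x_i,\eps)$. Distances between
points of $B_{i-1}$ and $B_i$ lie in $(2\eps,10\eps)$, and $10\eps\le\rho_0$. So $K\ge c$ on $B_{i-1}\times B_i$. Also
$g^{(0)}$ is symmetric, and $\int_{B_i}g^{(0)}(s,u,v)dv\ge c$ for $u\in B_i$ and $s\le1$. Hence
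$g^{(n)}(t,x,y)\ge c^{n+1}t^n/n!$. This proves \eqref{e:P0}.

Finally, apply \eqref{e:Me} with $j'=j^0$, so that $k(u,v-u)=K(u,v)$. Since
$\Phi_C^{(m)}=\sum_{n\ge m}\binom nmC^{n-m}g^{(n)}$, we get
\[
P_t(x,dy)\le\sum_{m\ge0}C^{m+1}\Phi_C^{(m)}(t,x,y)\,dy=C\Phi_{2C}(t,x,y)\,dy.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
Write $p_0(s)=p_0(s,\cdot,0)$. By \eqref{e:levy},
\begin{equation}\label{e:L1}
\|\delta_zp_0(s)\|_1\le C\big(1\wedge|z|^2s^{-2/\alpha}\big).
\end{equation}
As $\alpha<2$, the integral $\Gamma(x,z)=\int_0^\infty\delta_zp_0(s)(x)\,ds$ converges in $L^1(dx)$. We set
$\Gamma=0$ where it does not converge absolutely. The Fourier transform of $\Gamma(\cdot,z)$ is
$2(\cos(\xi\cdot z)-1)|\xi|^{-\alpha}$. By scaling and rotation, $\|\Gamma(\cdot,z)\|_1=c_1|z|^\alpha$ with $c_1>0$.

Let $\Omega$ be one of the two functions
\[
\Big(\omega(r)\wedge\frac1{2\log(e/r)}\Big)\1_{\{r\le1\}},\qquad\Big(\omega(1/r)\wedge\frac12\Big)\1_{\{r>1\}},
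\]
and put $j(x,z)=j_\alpha(z)\big(1+\Omega(|z|)\sgn\Gamma(x,z)\big)$. In both cases $\Omega$ is a square-Dini modulus
on $(0,1]$, so the martingale problem is well-posed. In the first case $\int_0^\eps\Omega(r)\,dr/r=\infty$ for all
$\eps>0$, by the condensation test. In the second, $\int_1^\infty\Omega(r)\,dr/r=\infty$. It therefore suffices to
prove the following: if $P_t(x,dy)\asymp p_0(t,x,y)dy$ on $(0,T]$ with constant $C_0$, then
\begin{equation}\label{e:nec}
\int_0^{T^{1/\alpha}}\Omega(r)\,\frac{dr}r\le C(d,\alpha)\,C_0^2.
\end{equation}

Under this assumption, $m_T\le C_0\,dx$ and $\nu_T=w\,dx$ with $C_0^{-1}\le w\le C_0$. Let $0<\eps<T$ and
$f=\int_\eps^Tp_0(s)\,ds$. Then $\|f\|_1\le T$ and $\Delta^{\alpha/2}f=p_0(T)-p_0(\eps)$. Moreover,
$\int\L f\,d\nu_T=T^{-1}(\int f\,dm_T-\int f\,dx)$. Hence $|\int(\L-\Delta^{\alpha/2})f\,d\nu_T|\le2C_0$, that is,
\begin{equation}\label{e:test}
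\Big|\int\Omega(|z|)j_\alpha(z)\int\sgn\Gamma(x,z)\,\delta_zf(x)\,w(x)\,dx\,dz\Big|\le4C_0.
\end{equation}
By \eqref{e:L1},
\[
\begin{aligned}
\|\delta_zf\|_1&\le C|z|^2\eps^{1-2/\alpha}&&\text{if }|z|^\alpha<\eps,\\
\|\delta_zf-\Gamma(\cdot,z)\|_1&\le C\big(\eps+|z|^2T^{1-2/\alpha}\big)&&\text{if }\eps\le|z|^\alpha\le T,\\
\|\delta_zf\|_1&\le4T&&\text{if }|z|^\alpha>T.
\end{aligned}
\]
The integral of each right side against $j_\alpha(z)dz$, over its own region, is bounded independently of $\eps$
and $T$. So \eqref{e:test} gives
\[
C_0^{-1}\int_{\eps\le|z|^\alpha\le T}\Omega(|z|)j_\alpha(z)\|\Gamma(\cdot,z)\|_1\,dz\le CC_0.
\]
Letting $\eps\to0$ proves \eqref{e:nec}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C5}]
Since $q^b$ is continuous \cite{CW}, it is enough to prove the bounds for a.e.\ $y$.

(ii) Apply Theorem \ref{T2} with $\phi(r)=r^\alpha\wedge r^\beta$ and $\omega(r)=Cr^{\alpha-\beta}$. Take $a=1$ in its
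part (i) and $a=b$ in its part (ii).

(i) Use \eqref{e:Me} with $k(x,z)=b(x)j_\beta(z)\1_{\{|z|>1\}}$ and $j'=j^b-k$. By Theorem \ref{T2}(i),
$P'_t(x,dy)\asymp p_0(t,x,y)dy$ for $t\le1$. Let $H(x)=(1+|x|)^{-d-\beta}$. Then $H*H\le CH$, and $H*p_0(s)\le CH$
for $s\le1$. For a Borel set $E$, put
\[
W(E)=\int_0^t\!\!\int_Ep_0(s,x,u)\,b(u)\,H(u-y)\,du\,ds.
\]
For $n\ge1$, the density of $P'^{(n)}_t(x,\cdot)$ at $y$ is at most $C^nW(\R^d)/(n-1)!$. For $n=1$ it is at least
$cW(\{|u-y|>2\})$, as one sees by restricting the landing point to $B(y,1)$. Thus
\[
c\big(p_0+W(\{|u-y|>2\})\big)\le q^b(t,x,y)\le C\big(p_0+W(\R^d)\big).
\]
Let $D=|x-y|$. If $D\le4$, then $W(\R^d)$ and $t\bar b(t,x)H(x-y)$ are both at most $Ct\le Cp_0(t,x,y)$.

If $D>4$, the region $\{|u-x|>D/2\}$ contributes at most $CtD^{-d-\alpha}\le Cp_0(t,x,y)$ to each of these two
quantities. On $\{|u-x|\le D/2\}$ we have $|u-y|>2$ and $H(u-y)\asymp H(x-y)$.

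In both cases,
\[
q^b(t,x,y)\asymp p_0(t,x,y)+\frac{t\,\bar b(t,x)}{(1+|x-y|)^{d+\beta}}.
\]
By \eqref{e:pa}, the right side is comparable to $p_{\bar b(t,x)}(t,x,y)$ for $t\le1$.
\end{proof}

\end{document}
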